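\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Dy}{\mathbb Z_{2^\infty}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\punkt}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{\bf Elliptic Systems of Fixed Size and the Eta Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Savin, Schulze and Sternin expressed the fractional part of the $\eta$-invariant of an even-order operator on an odd-dimensional manifold as the direct image of a $K$-theory class with coefficients in $\Z[1/2]/\Z$. We prove that for $r\times r$ systems, $r\ge4$, the coefficients reduce to the cyclic group whose order is the $2$-part of $(2r-4)!/2$, whatever the dimension and the order. This group is optimal for every $r$. For arbitrary vector bundles we find an explicit ideal annihilating the class and show that it is optimal as well. In particular, the $\eta$-invariant is an integer in bundles of rank at most three, while bundles of rank four give every dyadic fractional part.
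\end{abstract}

\noindent{\bf 2020 AMS classification}: Primary 58J28, Secondary 19K56, 19L20, 55Q51

\section*{Introduction}

Let $A$ be an elliptic self-adjoint differential operator on a closed manifold $M$, and let $\eta(A)=\frac12(\eta_A(0)+\dim\ker A)$ be its Atiyah--Patodi--Singer invariant \cite{APS}. In general the fractional part $\{\eta(A)\}\in\R/\Z$ moves when the coefficients of $A$ are deformed. Gilkey \cite{G1,G2} found that it is rigid if $\operatorname{ord}A+\dim M$ is odd. For such operators Savin, Schulze and Sternin \cite{SSS} proved the formula
\begin{equation}\label{main}
\{\eta(A)\}=p_!\varkappa(L),\qquad \varkappa(L)\in K(T^*M,\Dy),\quad \Dy=\Z[\tfrac12]/\Z .
\end{equation}
Here $L$ is the positive spectral bundle of the principal symbol and $p_!$ is the direct image to a point. The class $\varkappa(L)$ comes from a class with coefficients in $\Z_{2^{N+1}}$, where $N$ is supplied by a torsion argument and depends on the manifold.

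Savin and Sternin \cite{SS2,SS3} later identified $\{2\eta(A)\}$ with a linking index involving the orientation bundle. This bounds the denominator of $\eta(A)$ by $2^{[\dim M/2]+1}$. They also constructed even-order operators with arbitrarily large denominators. In their examples the rank of the bundle grows with the denominator.

For operators of odd order the rank bounds the dimension, and hence the denominator (see Section~\ref{remarks}). For even order there is no such link, since systems of any size exist in all dimensions. Our purpose is to find the smallest coefficient group with which (\ref{main}) holds for even-order systems of a given size.

By a {\em system of size $r$} we mean an operator in the bundle $F\otimes\C^r$, where $F$ is a Hermitian line bundle, so that the principal symbol is an $r\times r$ matrix function on $T^*M$. Let $\nu$ be the $2$-adic valuation and put
\[
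e(r)=\nu\bigl((2r-4)!\bigr)-1,\qquad r\ge4 .
\]
Thus $2^{e(r)}=4,\,8,\,64,\,128,\,512$ for $r=4,\dots,8$. We prove (Theorem~\ref{final}) that (\ref{main}) holds with coefficients in $\Z_{2^{e(r)}}$ on all odd-dimensional manifolds. In particular,
\[
\tfrac12(2r-4)!\;\eta(A)\in\Z .
\]
Conversely, every multiple of $2^{-e(r)}$ occurs as the fractional part for some system of size $r$. Both assertions are special cases of results for an arbitrary bundle $E$. The class $\varkappa(L)$ is annihilated by an ideal of $K(M)$ written in terms of the exterior powers of $E$ (Theorem~\ref{upper}), and no larger ideal has this property universally (Theorem~\ref{lower}). It follows that $\eta(A)$ is an integer if $\operatorname{rk}E\le3$, and that every dyadic fractional part occurs with $\operatorname{rk}E=4$.

The upper bound is obtained by factoring $\varkappa$ through a derivation whose values are killed by the even exterior powers. This idea is modelled on Bousfield's computation \cite{B2} of the $K$-theory of $v_1$-periodic homotopy spectra, in which one divides by the image of $\lambda^2$. The examples come from the $v_1$-periodic homotopy of $S^3$, determined by Mahowald \cite{Ma}. Periodic homotopy was used earlier to produce bundles of small rank on large projective spaces; see Bendersky, Davis and Mahowald \cite{BDM}. The facts needed from homotopy theory are stated in the Appendix.

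\section{Even subspaces and their symbols}

\punkt{1. The fractional part.}
From now on $M$ is a closed Riemannian manifold of odd dimension $n=2k+1$. We write $V=T^*M$ and $\Lambda=\det V$. The antipodal involution of $V$ is denoted by $\alpha$, and $\pi:P^*M=S^*M/\alpha\to M$ is the projection. We assume $n\ge3$, since for $n=1$ we have $P^*M=M$ and $\varkappa=0$. All $K$-groups have compact supports, real bundles are complexified when they are viewed in $K$-theory, and $\beta$ is the Bockstein homomorphism.

An {\em even subspace} $\widehat L\subset C^\infty(M,E)$ is the range of a pseudodifferential projection with $\alpha$-invariant principal symbol. Its symbol is a subbundle $L\subset\pi^*E$ over $P^*M$. The dimension functional $d$ of \cite{SS1} assigns a dyadic rational number to $\widehat L$. Its fractional part depends only on the bundle $L$, and we denote it by $\{d\}(L)$. If $\widehat L$ is the nonnegative spectral subspace of an elliptic self-adjoint differential operator $A$ of positive even order, then $d(\widehat L)=\eta(A)$.

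Up to isomorphism, every subbundle $L\subset\pi^*E$ arises from such an operator in $E$. Indeed, approximate the orthogonal reflection in $L$ on $S^*M$ by an even Hermitian polynomial in $\xi$. Make this polynomial homogeneous using powers of $|\xi|^2$, and take a self-adjoint operator with the resulting symbol.

\begin{theorem}\label{sss}{\em\cite[Theorem 5]{SSS}}
Choose an isomorphism $\sigma$ over $S^*M$ between $2^NL$ and a bundle lifted from $M$. The difference construction modulo $2^{N+1}$ for $\sigma\oplus\alpha^*\sigma$ gives a class $\varkappa(L)\in K(T^*M,\Dy)$ independent of the choice, and $\{d\}(L)=p_!\varkappa(L)$.
\end{theorem}

Let $\delta_0:K(P^*M)\to K(S^*M)\to K^1(T^*M)$ be the pull-back followed by the coboundary.

\begin{theorem}\label{link}{\em\cite{SS2,SS3}}
The involution $\alpha^*$ acts on $K^*(T^*M)$ as multiplication by $-\Lambda$. If $y\in K^{-1}(M,\Dy)$ satisfies $\beta y=1-\Lambda$, then
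\[
2\{d\}(L)=\pm p_!(\delta_0L\cdot y),
\]
with a sign that does not depend on $L$.
\end{theorem}

\punkt{2. An equivariant description.}
Let $G=\Z_2$ act on $V$ by $\alpha$, and let $t$ be its sign representation. The equivariant coboundary is a map
\[
\delta:K(P^*M)=K_G(S^*M)\longrightarrow K^1_G(V).
\]
Consider the vector bundle $\widetilde V=V\times_GS^1$ over $M\times\mathbb{RP}^1$. Over a point of $M$ its Thom space is $\mathbb{RP}^{n+1}/\mathbb{RP}^{n-1}$, which is a Moore space modulo $2$ because $n$ is odd. By the Mayer--Vietoris sequence, $K^*(\widetilde V)$ is a finite $2$-group. Hence the Bockstein homomorphism for $\widetilde V$ is invertible, and we can define
\[
\kappa_V:\ K_G^j(V)\longrightarrow K^j(\widetilde V)\stackrel{\beta^{-1}}{\longrightarrow}K^{j-1}(\widetilde V,\Dy)\longrightarrow K^{j-1}(V,\Dy).
\]
This definition applies to any real bundle of odd rank over a finite complex. It is natural and commutes, up to sign, with multiplication by classes from the base.

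We claim that
\begin{equation}\label{kappa}
\varkappa(L)=\kappa_V(\delta L).
\end{equation}
Since $K(P^*M)/K(M)$ is a $2$-group \cite{G2}, the isomorphism $\sigma$ in Theorem~\ref{sss} can be chosen over $P^*M$. The difference construction can then be carried out on $\widetilde V$. The resulting class restricts to $\varkappa(L)$, and its Bockstein image is the coboundary of $L$ by the computation in \cite[Lemma 3]{SSS}. This proves (\ref{kappa}). Consequently $\varkappa$ extends to a $K(M)$-linear map on $K(P^*M)$ that vanishes on $\pi^*K(M)$, and $\beta\varkappa=\delta_0$.

\punkt{3. The ideal of a vector bundle.}
For a bundle $E$ of rank $r$ over a compact space $X$, write
\[
f_E(z)=\sum_{i=0}^r\lambda^i(E)z^{r-i}=f_{E,0}(z^2)+zf_{E,1}(z^2).
\]
We set
\[
\cA(E)=K(X)[w]\big/\bigl(f_{E,0},\,f_{E,1},\,f'_{E,0},\,f'_{E,1}\bigr),\qquad
I(E)=\ker\bigl(K(X)\to\cA(E)\bigr),
\]
where the prime denotes $d/dw$. Thus $\cA(E)$ is the universal $K(X)$-algebra with an element $w$ such that $(z^2-w)^2$ divides $f_E(z)$.

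\section{Exterior powers and the annihilator}

\punkt{1. Two lemmas.}
Products vanish in the $K$-group of a space of the form $X\times\R$. Hence the operations $\lambda^j$, $j\ge1$, are additive there. We denote the Adams operations by $\psi^j$.

\begin{lemma}\label{lam}
Let $W_1,W_2$ be real vector bundles over a compact space. If $x\in K(\R\oplus W_1)$ and $y\in K(W_2)$, then $\lambda^j(xy)=\lambda^j(x)\psi^j(y)$.
\end{lemma}

\begin{proof}
Pass to the fiber product $X$ of the fiberwise compactifications of $W_1$ and $W_2$. We may then assume that $x\in K(X\times\R)$ and $y\in K(X)$. Both sides are additive in $y$ and agree when $y$ is a line bundle. The splitting principle completes the proof.
\end{proof}

For a real $G$-bundle $W$, let $\tau_W\in K_G(W)$ be the restriction of the Thom class of $W\otimes\C$ to $W$. These classes are multiplicative under direct sums.

\begin{lemma}\label{van}
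If $u\in K(P^*M)$ and $\delta u=y\tau_V$ with $y\in K^1(M)$, then $\varkappa(u)=0$.
\end{lemma}

\begin{proof}
The class $\delta u$ vanishes on the zero section, where $\tau_V$ restricts to $\lambda^{\rm ev}(V)-t\lambda^{\rm odd}(V)\in K(M)\oplus tK(M)$. So $y$ is annihilated by a bundle of positive rank, and therefore has finite order.

Two generic sections of $V$ are linearly dependent along a closed one-dimensional submanifold. Let $M_0$ be a closed tubular neighborhood of it, and $M_1$ the closure of the complement. The group $K^1(M_0)$ is torsion free, so $y|_{M_0}=0$.

Over $M_1$ we have $V=V_1\oplus\R^2$ with $V_1$ of odd rank. There the definition of $\kappa$ gives $\kappa_V(\tau_V)=\kappa_{V_1}(\tau_{V_1})\,\tau_\R^2$, where the action of $G$ in the last factor is forgotten. This is zero because $K^0(\R)=0$. Thus $\kappa_V(\tau_V)$ is supported over $M_0$, and $\varkappa(u)=\pm y\,\kappa_V(\tau_V)=0$.
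\end{proof}

\punkt{2. A derivation.}
Let $h:M'\to M$ be the bundle associated with $V$ whose fiber is $O(2k+1)/(U(k)\times O(1))$. Then
\[
V'=h^*V=V_0\oplus\Lambda,
\]
where $V_0$ is complex of rank $k$. The fiber of $h$ is the complex flag manifold $SO(2k+1)/U(k)$, and the structure group acts on it holomorphically. The fiberwise Dolbeault complex therefore defines a direct image $h_!$ with $h_!1=1$ (cf. \cite{At}).

Let $U_0\in K_G(V_0)$ be the Thom class. The map
\begin{equation}\label{thom}
K^*(M')\longrightarrow K_G^*(V'),\qquad x\longmapsto xU_0\tau_\Lambda,
\end{equation}
is an isomorphism. By the Thom isomorphism and the Mayer--Vietoris sequence, it suffices to check this for the line $\R$ with the sign action. In that case $K^1_G(\R)=0$, and $K^0_G(\R)=\ker(R(G)\to\Z)$ is generated by $1-t$, which is the restriction of $\tau_\R$.

The sphere bundle $\Sigma=S(V_0)$ is a free $G$-space. At a point $v\in\Sigma$ we decompose
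\[
V'=\R v\oplus T,\qquad T=\R\,iv\oplus Q\oplus\Lambda,
\]
where $Q$ is the complement of $\C v$ in $V_0$. The line bundles $\R v$ and $\R\,iv$ over $\Sigma$ are equivariantly trivial. Let $Z\to\Sigma$ be the sphere bundle of $V'$. It is the fiberwise compactification of $T$, with $v$ as the point at infinity. Hence
\[
K_G(Z)=R\oplus J,\qquad R=K_G(\Sigma),\quad J=K_G(T).
\]
Here $J^2=0$, since $T$ has a trivial summand. The natural map $\rho:Z\to S^*M$ is equivariant. For $u\in K(P^*M)$ we write
\[
\rho^*u=\varepsilon(u)+Du,\qquad \varepsilon(u)\in R,\quad Du\in J.
\]
Then $\varepsilon$ is a homomorphism of $\lambda$-rings, and $D$ is a derivation along $\varepsilon$ that vanishes on $\pi^*K(M)$.

\begin{proposition}\label{der}
For every $u\in K(P^*M)$:

{\em a)} $\lambda^j(Du)=0$ for all even $j>0$;

{\em b)} if $Du=0$, then $\varkappa(u)=0$.
\end{proposition}

\begin{proof}
The coboundary $K_G(Z)\to K^1_G(\R v\oplus T)$ vanishes on $R$, and on $J$ it is the suspension isomorphism up to sign. By naturality it takes $Du$ to the pull-back of $h^*\delta u$ from $M'$ to $\Sigma$.

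a) By (\ref{thom}), it follows that $Du=x'\tau_\Lambda$ with $x'\in K_G(\R\oplus Q)$. The class $\tau_\Lambda$ is given by the tautological morphism $1\to t\Lambda$. Tensoring this morphism with $t\Lambda$ gives its adjoint, so $t\Lambda\,\tau_\Lambda=-\tau_\Lambda$. The usual formula for $\psi^2$ of a Thom class now yields
\[
\psi^2\tau_\Lambda=(1+t\Lambda)\tau_\Lambda=0 .
\]
Hence $\psi^j\tau_\Lambda=0$ for even $j$, and we apply Lemma~\ref{lam} over $\Sigma/G$.

b) Regard $\Sigma$ as the sphere bundle of $\overline V_0$, and let $\mathrm{eu}$ be the equivariant Euler class of $\overline V_0$. If $Du=0$, the Gysin sequence and (\ref{thom}) give
\[
h^*\delta u=y'\cdot\mathrm{eu}\cdot U_0\tau_\Lambda,\qquad y'\in K^1(M').
\]
The embedding $V_0\subset V_0\otimes\C=V_0\oplus\overline V_0$ is properly homotopic to the inclusion of the first summand. Therefore $\tau_{V_0}=\mathrm{eu}\cdot U_0$, and $h^*\delta u=y'\,h^*\tau_V$. Applying $h_!$ we get $\delta u=(h_!y')\tau_V$, and Lemma~\ref{van} applies.
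\end{proof}

\punkt{3. The annihilator.}

\begin{theorem}\label{upper}
Let $L\subset\pi^*E$ be the symbol of an even subspace on a closed odd-dimensional manifold. Then
\[
I(E)\,\varkappa(L)=0 .
\]
If $L$ or $L^\perp$ has rank at most one, then $\varkappa(L)=0$.
\end{theorem}

\begin{proof}
Put $l=\operatorname{rk}L$, $a_i=\varepsilon(\lambda^iL)$ and $\omega_j=\lambda^j(DL)$. Applying $\lambda^j$ to $\rho^*L=\varepsilon(L)+DL$ gives
\begin{equation}\label{rec}
D(\lambda^jL)=\sum_{0\le i<j}a_i\,\omega_{j-i}.
\end{equation}
Define an $R$-linear map
\[
\varphi:R[z]\longrightarrow J,\qquad \varphi(z^j)=\omega_{j+1},
\]
and view $f_L$ as a polynomial over $R$ by means of $\varepsilon$. The left side of (\ref{rec}) vanishes for $j>l$, so $\varphi$ kills all multiples of $f_L$. By Proposition~\ref{der}a), it also kills the odd powers of $z$.

Restrict $\varphi$ to $R[w]$, where $w=z^2$. For $g\in R[w]$ we obtain
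\[
\varphi(gf_{L,0})=\varphi(gf_L)=0,\qquad \varphi(gwf_{L,1})=\varphi(gzf_L)=0 .
\]
The constant term $a_l$ of $f_{L,0}$ is a unit, so $w$ is invertible modulo $f_{L,0}$. Hence $\varphi$ kills the ideal $(f_{L,0},f_{L,1})$.

Since $DL^\perp=-DL$ and the $\lambda^j$ are additive on $J$, the map associated with $L^\perp$ is $-\varphi$. Therefore $\varphi$ descends to the ring
\[
\mathcal R=R[w]\big/\bigl(f_{L,0},\,f_{L,1},\,f_{L^\perp,0},\,f_{L^\perp,1}\bigr).
\]
In the polynomial ring $\mathcal R[z]$, both $f_L$ and $f_{L^\perp}$ are divisible by $z^2-w$. So $(z^2-w)^2$ divides their product $f_E$, and $\mathcal R$ is an algebra over $\cA(E)$. For $a\in I(E)$ this gives
\[
D(aL)=a\,DL=\varphi(a)=0,
\]
and $a\varkappa(L)=0$ by Proposition~\ref{der}b). If $L$ or $L^\perp$ has rank at most one, then one of the four relations is the constant $1$. In that case $\mathcal R=0$ and $DL=0$.
\end{proof}

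\section{Computation for trivial bundles}

Let $\cA_r$ be the algebra of the bundle $\C^r$ over a point.

\begin{proposition}\label{arith}
For $r\ge4$ the characteristic of $\cA_r$ is $2^{e(r)}$. Moreover, if $c=1-w$, then the element $2^{e(r-1)-1}c$ is nonzero for $r\ge5$, and it equals $2^{e(r)-1}$ for even $r\ge6$.
\end{proposition}

\begin{proof}
Write $(1+z)^r=f_0(z^2)+zf_1(z^2)$, and let
\[
\zeta=\sqrt{1-c}=\sum_{j\ge0}\binom{1/2}{j}(-c)^j .
\]
The coefficient of $c^j$ has denominator exactly $2^{j+\nu(j!)}=2^{\nu((2j)!)}$. These denominators increase strictly with $j$. Consider the homomorphism of $\Z[w]$-modules
\[
\iota:\Z[w]\longrightarrow\Dy\otimes\Z[c]/(c^r),\qquad g\longmapsto g\zeta .
\]
We have $\iota(g)=0$ if and only if, for some $g_0\in\Z[w]$, the polynomial $g_0(z^2)-zg(z^2)$ vanishes to order $r$ at $z=1$. This means that it is a multiple of $(1-z)^r=f_0-zf_1$. Comparing odd parts, we find $\ker\iota=(f_0,f_1)$. Consequently $g$ vanishes in $\cA_r$ exactly when $\iota(g)$ belongs to the submodule $\mathcal J$ generated by $\iota(f_0')$ and $\iota(f_1')$.

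Differentiate the identity $f_0-\zeta f_1=(1-\zeta)^r=2^{-r}c^r+\cdots$ with respect to $w$. With $s=r2^{-r}c^{r-1}$, we get
\[
f_0'-\zeta f_1'-\frac{f_1}{2\zeta}\equiv-s\pmod{c^r}.
\]
Since $\zeta f_1\equiv f_0\pmod{c^r}$, it follows that
\[
\iota(f_0')=\frac{f_1}2-s,\qquad \iota(f_1')=\frac{f_0}{2w}+s .
\]
For even $r$ we have $f_0\equiv c^{r/2}$ and $f_1\equiv0$ modulo $2$, so $\mathcal J$ is generated by $s$ and $c^{r/2}/2$. For odd $r$ we have $f_0\equiv f_1\equiv c^{(r-1)/2}$ modulo $2$, so $\mathcal J$ is generated by $s+c^{(r-1)/2}/2$. Put $m=r-\nu(r)$ for even $r$, and $m=r-1$ for odd $r$. In both cases:
\begin{enumerate}
\item[(i)] $\mathcal J$ contains $c^{r-1}/2^m$ and all $c^j/2$ with $j\ge r/2$;
\item[(ii)] in every element of $\mathcal J$ the coefficient of $c^{r-2}$ is $0$ or $1/2$.
\end{enumerate}
The coefficient of $c^{r-2}$ has denominator $4$ in $\iota(2^{e(r)-1})$, and also in $\iota(2^{e(r-1)-1}c)$ if $r\ge5$. By (ii), both elements are nonzero in $\cA_r$. On the other hand,
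\[
\iota(2^{e(r)})=\frac{c^{r-2}}2+\frac{\text{odd}}{2^{2+\nu(r-1)}}\,c^{r-1}.
\]
This lies in $\mathcal J$ by (i), because $r-2\ge r/2$ and $2+\nu(r-1)\le m$ for $r\ge4$.

Finally, let $r\ge6$ be even. In both $\iota(2^{e(r)-1})$ and $\iota(2^{e(r-1)-1}c)$, the coefficients below $c^{r-3}$ vanish and the coefficient of $c^{r-3}$ is $0$ or $1/2$. The coefficient of $c^{r-1}$ has denominator at most $2^{3+\nu(r-2)}\le2^m$. By (i), both are congruent to $c^{r-2}/4$ modulo $\mathcal J$.
\end{proof}

\section{Construction of subspaces}\label{constr}

\punkt{1. Families of maps to the three-sphere.}
Let $\mu$ be a complex line bundle over a finite complex $B$. Denote by $S_\mu\to B$ the fiberwise compactification of $\R\oplus\mu$, with the section at infinity as base point. Let $U\in K^1(S_\mu,B)$ be the Thom class. Given $C\to B$, an {\em $N$-family over $C$} is a map $g:C\times S^N\to S_\mu$ over $B$ that preserves base points in each fiber. It defines a class $g^*U\in K^{1-N}(C)$.

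We use bundles of spectra over $B$, and write $\Gamma(C;\cdot)$ for sections over $C$. Multiplication by $1+\mu$ is an endomorphism of the constant bundle with fiber the spectrum $K$. Its cofiber $K/(1+\mu)$ defines a cohomology theory $H^*$ on spaces over $B$. This theory is a module over $K^*$, and there is an exact sequence
\begin{equation}\label{H}
\cdots\to K^j(C)\stackrel{1+\mu}{\longrightarrow}K^j(C)\to H^j(C)\to K^{j+1}(C)\to\cdots .
\end{equation}

\begin{proposition}\label{hom}
Let $a\in K(B)$ lie outside the ideal $(1+\mu)$. There is a finite complex $C\to B$ carrying, for infinitely many $N$, an $N$-family $g$ such that $g^*U$ is $2$-primary torsion and $a\,g^*U\ne0$.
\end{proposition}

\begin{proof}
Apply the Bousfield--Kuhn functor $\Phi$ of the Appendix to the fibers of $S_\mu$. We obtain a bundle of spectra $\cE$ with fiber $\Phi S^3$. The class $U$ is represented by a fiberwise pointed map to $\Omega^\infty\Sigma K$. By (A3) it induces
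\[
\chi:\cE\longrightarrow\Sigma\widehat K,\qquad\text{that is,}\qquad \chi\in\widehat K^1(\operatorname{hocolim}_B\cE).
\]
By naturality in (A3), the class $aU$ induces $a\chi$.

1) We first show that the conclusion of the proposition holds for any $a\in K(B)$ with $a\chi\neq0$. Let $T_i$ be the total space of the bundle $\Omega^\infty\Sigma^i\cE$. Then
\[
\operatorname{hocolim}_B\cE\simeq\operatorname{hocolim}_i\Sigma^{-i}\Sigma^\infty(T_i/B).
\]
We have $\widehat K^*(\cdot)=\Hom(K_*(\cdot\,,\Dy),\Dy)$, and homology commutes with direct limits. Hence $a\chi$ is nonzero on some pair $(T_i,B)$. It is then nonzero on $T_i$, since $B$ is a retract, and therefore on some finite complex $C\to T_i$. This map is an element
\[
s\in\pi_{-i}\Gamma(C;\cE)=\pi_{-i}\Phi\,\Gamma(C;S_\mu)
\]
with $a\chi\circ s\ne0$. The equality of the two groups follows from (A1) by induction on the cells of $C$.

By (A4) and the same induction, $s$ is $2$-primary torsion. So it extends over a shift of a Moore space $W$ as in (A2). By (A2), the extension is represented by maps
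\[
S^N\wedge W\longrightarrow\Gamma(C;S_\mu)
\]
for all large $N$ in an arithmetic progression. By naturality, their composites with the map $\Gamma(C;S_\mu)\to\operatorname{Map}(C,\Omega^\infty\Sigma K)$ defined by $aU$ are all essential. They give $N$-families $g$ over $C\times W$ with $a\,g^*U\ne0$. The classes $g^*U$ lie in the direct summand $\widetilde K^{1-N}(C_+\wedge W)$, which is a finite $2$-group.

2) Next we show that $(1+\mu)\chi=0$. Let $g$ be an $N$-family over a finite complex $C$ with $g^*U$ of $2$-power order. Denote by $b$ the Bott class and by $U_\mu$ the Thom class of $\mu$. The suspension $x\in K(C\times\R^{N+1})$ of $g^*U$ is pulled back from $bU_\mu\in K(\R^2\oplus\mu)$. Since $\lambda^2b=-b$ and $\psi^2U_\mu=(1+\mu)U_\mu$, Lemma~\ref{lam} gives
\[
\lambda^2x=-(1+\mu)x .
\]
On the other hand, $x=b^jx_0$, where $j=[(N+1)/2]$ and $x_0$ is a $2$-primary torsion element of $K(C)$ or $K(C\times\R)$. The same lemma gives $\lambda^2x=-2^{j-1}b^j\psi^2x_0$. For fixed $C$ this vanishes once $N$ is large. Thus the conclusion of step 1) fails for $a=1+\mu$, which proves the claim.

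3) The class $\chi$ is a section of the bundle of $K$-modules $\operatorname{Map}(\cE,\Sigma\widehat K)$. By step 2) it extends to a map of bundles of $K$-modules
\[
K/(1+\mu)\longrightarrow\operatorname{Map}(\cE,\Sigma\widehat K).
\]
On each fiber the source is $K/2$, and the map is an equivalence by (A4). It is therefore an equivalence on sections over $B$. By (\ref{H}), the annihilator of $\chi$ in $K(B)$ is exactly $(1+\mu)$. Now step 1) proves the proposition.
\end{proof}

\punkt{2. Choice of the base.}

\begin{lemma}\label{base}
Let $X$ be a finite complex with cells of even dimension only. Let $E$ be a bundle of rank $r$ over $X$, and let $2\le l\le r-2$. There is a finite complex $B\to X$ over which
\[
E\cong L_0\oplus L_0\oplus E_+\oplus E_-,\qquad L_0=\gamma_1\oplus\gamma_2,\quad \operatorname{rk}E_+=l-2,
\]
where $\gamma_1,\gamma_2$ are line bundles, with the following property. For $\mu=\Hom(\gamma_1,\gamma_2)$, the substitution $w\mapsto-\gamma_1\gamma_2$ embeds $\cA(E)$ in $K(B)/(1+\mu)$.
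\end{lemma}

\begin{proof}
Let $B_0$ be the bundle of pairs of orthogonal lines $\gamma_1,\gamma_2\subset E$, and let $E'$ be their complement. Over the sphere bundle $B_1=S(\Hom(\gamma_1,E'))$ we have $E'\cong\gamma_1\oplus E''$. Over $B_2=S(\Hom(\gamma_2,E''))$ we have $E''\cong\gamma_2\oplus E'''$. Let $B$ be the bundle of $(l-2)$-planes in $E'''$.

By the projective bundle theorem, $K^1(B_0)=0$ and $K(B_0)$ is torsion free. It is the universal $K(X)$-algebra with elements $\gamma_1,\gamma_2$ such that $(z+\gamma_1)(z+\gamma_2)$ divides $f_E$. The element $1+\mu$ is rationally invertible, so (\ref{H}) gives
\[
H^1(B_0)=0,\qquad H^0(B_0)=K(B_0)/(\gamma_1+\gamma_2).
\]
Up to units, the Euler classes of the two sphere bundles are $e_1=f_{E'}(-\gamma_1)$ and $e_2=f_{E''}(-\gamma_2)$. The Gysin sequences and the Leray--Hirsch theorem yield
\[
H^0(B_1)=H^0(B_0)/(e_1),\qquad H^0(B_1)/(e_2)\subset H^0(B_2)\subset H^0(B).
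\]
The ring $H^0(B_1)/(e_2)$ is thus universal for the condition that $(z^2-\gamma_1^2)^2$ divides $f_E$. So it equals $\cA(E)[\gamma_1]/(\gamma_1^2-w)$, which contains $\cA(E)$. Its image lies in $K(B)/(1+\mu)\subset H^0(B)$.
\end{proof}

\punkt{3. From families to symbols.}
Fix $B$ as in Lemma~\ref{base}. Identify $(\zeta,m)\in\C\oplus\mu$ with the endomorphism
\[
\begin{pmatrix}\zeta&-m^*\\ m&\bar\zeta\end{pmatrix}
\]
of $L_0$, which is a scalar multiple of a unitary one. The graphs of these endomorphisms tend to $0\oplus L_0$ at infinity. They form a subbundle $\cL\subset L_0\oplus L_0$ of rank two over the fiberwise compactification of $\C\oplus\mu$. On each fiber $S^4$ this is the quaternionic Hopf bundle. Hence $\cL-L_0$ is the Thom class times a unit $\upsilon\in K(B)$.

A {\em cycle} will mean a closed manifold $Y\to B$ together with:
\begin{itemize}
\item a real bundle $\xi$ and a stable isomorphism $TY\cong\xi\otimes\C$;
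\item an $N$-family $g$ over $Y$, where $N\ge3\dim Y$, $N>0$ and $N+\dim Y\equiv0\pmod4$;
\item a map $Y\to\mathbb{RP}^{2j}$, for some $j$, classifying $\Lambda=\det\xi$.
\end{itemize}
Put $x=\upsilon\,g^*U$. On $\mathbb{RP}^{2j}$ there is a unique class $y\in K^{-1}(\mathbb{RP}^{2j},\Dy)$ with $\beta y=1-\Lambda$. By uniqueness, $\Lambda y=-y$. We pull $y$ back to $Y$ and use the stable complex structure of $Y$ to define
\[
\phi_Y(F)=p_!(Fxy)\in\Dy,\qquad F\in K(Y).
\]

Each cycle gives an even symbol as follows. The number $n=(N+\dim Y)/2+1$ is odd and exceeds $2\dim Y$. Choose a bundle $\theta$ of rank $n-\dim Y$ that is stably equivalent to $\xi-TY$, and let $M=S(\theta\oplus\R)\to Y$. Then $\dim M=n$ and $TM$ is stably the pull-back of $\xi$.

The bundle $M\to Y$ has a section. Since $n>\dim Y$, it lifts to a section $i:Y\to S^*M$. The stable isomorphisms
\[
T(T^*M)\cong TM\otimes\C\cong\xi\otimes\C\cong TY
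\]
give a stable framing of the normal bundle of $i$. This bundle has rank $N+1>\dim Y$, so the stable framing comes from an actual one. We obtain a tubular neighborhood $Y\times\R^{N+1}\subset S^*M$, which we take fiberwise over $Y$ and disjoint from its antipode. It then embeds in $P^*M$.

On this neighborhood, pull $\cL$ back by the fiberwise suspension of $g$. Extend the result to $P^*M$ by $0\oplus L_0$, and add $E_+$. After smoothing we get a subbundle $L\subset\pi^*E$ of rank $l$. On $S^*M$ the class $L-L_0-E_+$ is supported in the neighborhood and its antipode. So, by Theorem~\ref{link},
\begin{equation}\label{bock}
\beta\varkappa(L)=\delta_0L=\pm(1+\alpha^*)\,i_!x=\pm i_!\bigl((1-\Lambda)x\bigr).
\end{equation}
Here $i_!:K^*(Y)\to K^*(T^*M)$ is injective, since the direct image for $T^*M\to Y$ is a left inverse. As $(1-\Lambda)y=2y$, Theorem~\ref{link} also gives
\begin{equation}\label{value}
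2\{d\}(L\otimes F)=\pm2\phi_Y(F)
\end{equation}
for every bundle $F$ on $Y$.

\begin{lemma}\label{cyc}
Let $a\in K(B)$ lie outside $(1+\mu)$. There is a cycle with $a(1-\Lambda)x\ne0$. There are also a connected cycle $Y$ and a line bundle $F$ on it with $\phi_Y(aF)\ne0$.
\end{lemma}

\begin{proof}
Take $C$ and the families from Proposition~\ref{hom}. We may assume that all the numbers $N$ are congruent modulo $4$. Replace $C$ by the double of a regular neighborhood in a Euclidean space. This is a closed stably parallelizable manifold that retracts onto the original complex, and its dimension can be any large number.

Choose an even $m>0$ such that $2^m$ kills the $2$-primary torsion of $K^*(C)$. Put
\[
Y=C\times\mathbb{RP}^{2m+1},\qquad \xi=(m+1)\Lambda,
\]
where $\Lambda$ is the tautological line bundle. Then $TY$ is stably $\xi\otimes\C$, and $\det\xi=\Lambda$. For a suitable $\dim C$ and large $N$ we obtain a cycle. The class $ax$ is a nonzero $2$-primary torsion element, so it is not divisible by $2^m$ in $K^*(C)$. The class $1-\Lambda$ generates a summand $\Z_{2^m}$ of $K(\mathbb{RP}^{2m+1})$. By the K\"unneth theorem, $a(1-\Lambda)x\ne0$.

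Since $\beta(axy)=\pm a(1-\Lambda)x$, the class $axy$ is nonzero. Pontryagin duality for the stably complex manifold $Y$ (see \cite[Section 2]{SS2}) gives $F_0\in K(Y)$ with $\phi_Y(aF_0)\ne0$.

By Segal's theorem \cite{Se}, the tautological line bundle induces a surjection from the stable homotopy classes $\{Y_+,\mathbb{CP}^\infty_+\}$ onto $K(Y)$. By the Pontryagin--Thom construction, this means that $F_0=f_!F$. Here $f:Y'\to Y$ is a map of closed manifolds of the same dimension, $TY'$ is stably identified with $f^*TY$, and $F$ is a line bundle on $Y'$. Pulling the data back, we obtain a cycle with $\phi_{Y'}(aF)=\phi_Y(aF_0)\ne0$. One of its components has the required property.
\end{proof}

We can now prove the converse of Theorem~\ref{upper}.

\begin{theorem}\label{lower}
Let $E$ be a bundle of rank $r$ over a finite complex $X$ with cells of even dimension only, and let $2\le l\le r-2$. An element $a\in K(X)$ annihilates $\varkappa(L)$ for all closed odd-dimensional manifolds $M\to X$ and all even symbols $L\subset\pi^*E$ of rank $l$ if and only if $a\in I(E)$.

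If $j\ge1$ and $2^j\notin I(E)$, then every element of $2^{-j-1}\Z/\Z$ equals $\{d\}(L\otimes F)$ for such a symbol $L$ on a connected manifold and some line bundle $F$.
\end{theorem}

\begin{proof}
The pull-back to $M$ takes $I(E)$ into the ideal of the pulled-back bundle, so sufficiency follows from Theorem~\ref{upper}. If $a\notin I(E)$, then $a\notin(1+\mu)$ by Lemma~\ref{base}. Lemma~\ref{cyc} and (\ref{bock}) then give a symbol with $a\varkappa(L)\ne0$.

For $a=2^j$, Lemma~\ref{cyc} and (\ref{value}) give $2^j\{d\}(L\otimes F)\ne0$. Composing $g$ with a self-map of $S^N$ of degree $q$ multiplies $L-L_0-E_+\in K(P^*M)$ by $q$. So all multiples of this value occur.
\end{proof}

\section{The formula with optimal coefficients}

\begin{theorem}\label{final}
Let $r\ge4$ and $e(r)=\nu((2r-4)!)-1$.

{\em a)} Let $M$ be a closed odd-dimensional manifold, $F$ a line bundle, and $\widehat L\subset C^\infty(M,F\otimes\C^r)$ an even subspace. Then $\varkappa(L)$ is the image of a class $\varkappa_r(L)\in K(T^*M,\Z_{2^{e(r)}})$, and for any such class
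\[
2^{e(r)}\{d(\widehat L)\}=p_!\varkappa_r(L)\in\Z_{2^{e(r)}} .
\]
In particular, $2^{e(r)}\eta(A)\in\Z$ for every elliptic self-adjoint differential system $A$ of size $r$ and positive even order on $M$.

{\em b)} Let $2\le l\le r-2$. Every element of $2^{-e(r)}\Z/\Z$ equals $\{\eta(A)\}$ for such a system on a connected manifold, with exactly $l$ positive eigenvalues of the principal symbol. The class $\varkappa(L)$ attains the order $2^{e(r)}$ even when $F$ is trivial.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{upper} to $L\otimes F^{-1}\subset\pi^*\C^r$. By Proposition~\ref{arith}, $2^{e(r)}\varkappa(L)=0$. The coefficient sequence
\[
K(T^*M,\Z_{2^{e(r)}})\longrightarrow K(T^*M,\Dy)\stackrel{2^{e(r)}}{\longrightarrow}K(T^*M,\Dy)
\]
provides $\varkappa_r(L)$, and the formula follows from Theorem~\ref{sss}.

For b), apply Theorem~\ref{lower} with $X$ a point and $j=e(r)-1\ge1$, and realize the symbols by differential operators as in Section~1. Multiplication by a line bundle does not change the order of $\varkappa(L)$.
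\end{proof}

\section{Examples and remarks}\label{remarks}

\punkt{1. Bundles of small rank.}

\begin{corollary}
Consider elliptic self-adjoint differential operators of positive even order on closed odd-dimensional manifolds. In bundles of rank at most three the $\eta$-invariant is always an integer. In bundles of rank four its fractional part takes every value in $\Z[\frac12]/\Z$.
\end{corollary}

\begin{proof}
If $\operatorname{rk}E\le3$, then $L$ or $L^\perp$ has rank at most one, and Theorem~\ref{upper} applies.

For rank four, take $X=\mathbb{CP}^j$ and $E=\C^2\oplus\gamma\oplus\gamma$, where $\gamma$ is the Hopf bundle. The ring homomorphism
\[
K(X)=\Z[\gamma]/(\gamma-1)^{j+1}\longrightarrow\Z_{2^{j+1}},\qquad\gamma\longmapsto-1,
\]
takes $f_E$ to $(z^2-1)^2$. It therefore factors through $\cA(E)$, so $2^j\notin I(E)$. Now apply Theorem~\ref{lower}.
\end{proof}

\punkt{2. The role of the line bundle.}
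If $F$ is required to be trivial, the largest order of $\varkappa(L)$ is unchanged. The number $\eta(A)$, however, satisfies an extra constraint. Complex conjugate operators have the same spectrum, so $\{d\}(\overline L)=\{d\}(L)$.

\begin{proposition}
Consider the systems of Theorem~{\em\ref{final}} with trivial $F$. The largest denominator of their $\eta$-invariants is $2^{e(r-1)}$ for even $r\ge6$. For odd $r\ge5$ it is either $2^{e(r)-1}$ or $2^{e(r)}$.
\end{proposition}

\begin{proof}
Put $e=e(r)$ and $e'=e(r-1)\ge2$. Then $e-e'=\nu(2r-4)$, which equals $1$ for odd $r$ and is at least $2$ for even $r$.

1) We show that a denominator of at least $2^{e'}$ occurs. Take $B$ from Lemma~\ref{base} with $X$ a point. The element $a=2^{e'-1}(1+(\gamma_1\gamma_2)^{-1})$ corresponds to $-2^{e'-1}c/w\in\cA_r$, which is nonzero by Proposition~\ref{arith}. Choose $Y$ and a line bundle $F$ for this $a$ by Lemma~\ref{cyc}.

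We have $\overline\cL=\cL\otimes(\det\cL)^{-1}$ and $\det\cL\cong\gamma_1\gamma_2$. Thus replacing $L$ by $\overline L$ multiplies $x$ by $(\gamma_1\gamma_2)^{-1}$ in (\ref{bock}) and (\ref{value}). Since $\{d\}(L\otimes\overline F)=\{d\}(\overline L\otimes F)$, we get
\[
2^{e'-1}\phi_Y(F+\overline F)=\phi_Y(aF)\ne0 .
\]
Let $Y''\subset Y$ be the zero set of a generic section of $F\oplus\overline F=F_\R\otimes\C$. It is a cycle, with the stable bundle $\xi-F_\R$ in place of $\xi$, and $\phi_{Y''}(1)=\phi_Y(2-F-\overline F)$. Hence at least one of $2^{e'-1}\phi_Y(1)$ and $2^{e'-1}\phi_{Y''}(1)$ is nonzero. Now use (\ref{value}).

2) Let $r\ge6$ be even and $L\subset\pi^*\C^r$. We use the notation from the proof of Theorem~\ref{upper}, and may assume $l\ge2$. Formula (\ref{rec}) gives
\[
D\lambda^lL=\varphi(f_{L,1})=0,\qquad D\lambda^{l-1}L=\varphi\bigl((f_{L,0}-a_l)/w\bigr)=-a_l\varphi(w^{-1}).
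\]
Since $\lambda^{l-1}L=\overline L\,\lambda^lL$, it follows that $D(L-\overline L)=\varphi(1+w^{-1})$.

In $\cA_r$ we have $2^{e'-1}c=2^{e-1}$. Hence $2^{e'}c=0$ and $2^{e'-1}c^2=0$, so that $2^{e'-1}(1+w^{-1})=2^{e'}+2^{e-1}$. By Proposition~\ref{der}b),
\[
(2^{e'}+2^{e-1})\,\varkappa(L)=2^{e'-1}\varkappa(L-\overline L).
\]
The direct image of the right side is zero, and the factor on the left is an odd multiple of $2^{e'}$. Thus $2^{e'}\{d\}(L)=0$.
\end{proof}

For trivial $F$ we do not decide between the two values when $r$ is odd, and for $r=4$ we only know that the denominator divides $4$.

\punkt{3. Operators of odd order.}
In the other half of the parity condition, a bound in terms of the rank follows from known results. Let $A$ have odd order and act in a bundle of rank $r$ on a manifold of dimension $2k>0$. Over one point, $\sigma(A)(\xi)+is$ is an odd invertible matrix function of $(\xi,s)\in S^{2k}$. Hence $r$ annihilates $\widetilde K(\mathbb{RP}^{2k})=\Z_{2^k}$, that is, $2^k$ divides $r$. The estimate $2^{k+1}\eta(A)\in\Z$ from \cite{SS2,SS3} then gives $2r\,\eta(A)\in\Z$. Gilkey's operator on $\mathbb{RP}^{2k}$ \cite{G1} attains this bound with $r=2^k$.

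\section*{Appendix. The Bousfield--Kuhn functor}

Let $\widehat K$ be the $2$-completion of the complex $K$-theory spectrum. At the prime $2$ and height one, the Bousfield--Kuhn functor $\Phi$ is a continuous functor from pointed spaces to spectra. For the first three properties see \cite{B1} and \cite[Theorem 1.1 and Section 3]{Ku}.

\begin{enumerate}
\item[(A1)] $\Phi$ preserves weak equivalences and homotopy pull-backs.
\item[(A2)] A Moore space $W=S^m\cup_{2^b}e^{m+1}$ of sufficiently large dimension has a self-map $v:\Sigma^qW\to W$, $q>0$, inducing an isomorphism in $K$-theory \cite{Ad}. For all $j\in\Z$ there is an isomorphism
\[
[\Sigma^jW,\Phi Z]\cong\varinjlim_i\,[\Sigma^{j+iq}W,Z],
\]
natural in $Z$, where the limit is taken along $v$.
\item[(A3)] $\Phi\Omega^\infty$ is naturally equivalent to $K(1)$-localization. In particular, $\Phi\Omega^\infty\Sigma K\simeq\Sigma\widehat K$.
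\item[(A4)] $\Phi S^3$ is the $K(1)$-localization of $\Sigma^3\mathbb{RP}^2$ (\cite{Ma}; see also \cite[Section 8]{Ku}). So its homotopy groups are killed by $4$, and
\[
\widehat K^0(\Phi S^3)=0,\qquad \widehat K^1(\Phi S^3)=\Z/2 .
\]
The nonzero element is obtained by applying $\Phi$ to a generator $S^3\to\Omega^\infty\Sigma K$ of $K^1(S^3)$. This is the case $S^3$ of Bousfield's computation of the $v_1$-stabilization homomorphism for odd spheres \cite{B2}.
\end{enumerate}

\end{document}
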